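# A short construction of the higher arithmetic intersection product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burgos Gil and Goswami proved that the higher arithmetic Chow groups of a smooth projective variety over an arithmetic field form an associative, graded commutative ring, with multiplicative pull-backs and a projection formula. We give a short proof, with integer coefficients, that does not use Green forms with logarithmic singularities along cycles. A single homotopy formula shows that the currents obtained by applying higher correspondences to smooth forms can be pulled back, and that they compute Deligne cohomology. The identities for pull-backs are then inherited from algebraic cycles.

## 1. Introduction

Fix an arithmetic field $(F,\Sigma,F_\infty)$. A *variety* is a smooth projective equidimensional $F$-scheme. Let $\widehat{CH}{}^p(X,n)$ be the higher arithmetic Chow groups of [BG], formed with the Thom–Whitney complex. A class $\alpha$ has an underlying higher Chow class $\zeta(\alpha)$ and a closed smooth form $\omega(\alpha)$. The definitions are recalled in §2.

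**Theorem.** *There are pull-backs $f^*:\widehat{CH}{}^p(Y,n)\to\widehat{CH}{}^p(X,n)$ for all morphisms of varieties $f:X\to Y$, and pairings*
$$\widehat{CH}{}^p(X,n)\otimes\widehat{CH}{}^q(X,m)\longrightarrow\widehat{CH}{}^{p+q}(X,n+m),$$
*with the following properties.*

1. *Pull-back is functorial and commutes with $\zeta$ and $\omega$.*
2. *The pairing is associative and unital, and $\alpha\cdot\beta=(-1)^{nm}\beta\cdot\alpha$.*
3. *The maps $\zeta$, $\omega$ and $f^*$ are multiplicative.*
4. *If $f$ is smooth, or if $\omega(\beta)=0$, then $f_*(f^*\alpha\cdot\beta)=\alpha\cdot f_*\beta$.*

**Previous work.** Arithmetic intersection theory for $n=0$ is due to Gillet and Soulé [GS]. Goncharov [Go] defined higher groups, which for $n>0$ correspond to $\ker\omega$. Burgos Gil, Feliu and Takeda [BF, BFT] gave those groups pull-backs and products. The theorem above is due to Burgos Gil and Goswami [BG, Theorems 7.10 and 7.12], who state property 4 for smooth $f$. Later work such as [BGP] quotes it, and I know of no other proof.

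The proof in [BG] represents each Green current by a staircase of logarithmically singular forms on the spaces $X\times\square^k$, $0\le k\le n$. The existence and uniqueness of staircases rest on Deligne–Beilinson cohomology of open varieties, on purity and homotopy invariance, and on the theory of basic Green forms. The identities then require a Stokes formula for products of several singular forms.

**What is new.** The proof below replaces all of this by Proposition 2. That proposition gives a strictly functorial pull-back on quasi-isomorphic subcomplexes of the complex of currents, whereas [BG] pulls back Green currents only modulo exact currents. The product is then the pull-back of an external product along the diagonal. Our only residue computation is the one showing that the regulator is a chain map. It is needed to define the groups at all, and we include it. The integral computations for commutativity [BG, Lemmas 7.14–7.15] are replaced by a symmetry argument.

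We use textbook intersection theory, resolution of singularities, the de Rham and Dolbeault theorems, and the $dd^c$-lemma. We also use the algebraic moving lemma, as [BG] does; it already underlies the product on ordinary higher Chow groups. The proof of the theorem uses no result of [BG]. Section 6 checks afterwards that our operations coincide with theirs.

**Sources of ideas.** Deformation to the normal cone [Fu] has been applied to Green currents by Bost, Gillet and Soulé [BGS] and by Hu [Hu]. Homotopies to smoothing operators go back to de Rham. Transforms of currents by correspondences are used for regulators in [DHL]. Samuelsson Kalm [SK] pulls back direct images of smooth forms with no general position hypothesis; his operation depends on a metric and is not functorial in general. The cubical homotopies in Lemma 4 follow Bloch and Levine; see [Le] and [BF].

## 2. Definitions

### 2.1. Forms and currents

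Let $\mathcal E_X$ be the complex of smooth complex-valued forms on $\coprod_{\sigma\in\Sigma}X_\sigma(\mathbb C)$, with its Hodge filtration $\mathrm{Fil}$. Let $A^k(X,p)$ consist of the elements $\eta$ of total degree $k$ in $\mathbb R[\varepsilon,d\varepsilon]\otimes\mathcal E_X$ such that
$$\eta|_{\varepsilon=0}\in(2\pi i)^p\mathcal E_{X,\mathbb R},\qquad \eta|_{\varepsilon=1}\in \mathrm{Fil}^p\mathcal E_X,\qquad \overline{F_\infty^*\eta}=\eta .$$
Define $D^k(X,p)$ in the same way with currents. As in [BG], every integral over a complex $r$-fold includes the factor $(2\pi i)^{-r}$.

Then $A(X)=\bigoplus A^k(X,p)$ is a graded commutative differential algebra, and $D(X)=\bigoplus D^k(X,p)$ is a module over it. The inclusion $A(X)\subset D(X)$ is a quasi-isomorphism by the de Rham and Dolbeault theorems.

Currents have direct images, pull-backs by smooth morphisms, and external products $\boxtimes$. These obey the usual Leibniz, sign, projection and Fubini rules. Direct image by a smooth morphism preserves smooth forms.

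### 2.2. Cycles

Put $\square=\mathbb P^1\setminus\{1\}$. The *faces* of $\square^n$, including $\square^n$ itself, are obtained by setting some coordinates $t_i$ equal to $0$ or $\infty$. We use the same letter for a morphism and for its product with an identity map.

A cycle $Z$ of codimension $p$ on $Y\times\square^n$ is *good* for $f:X\to Y$ if $f^{-1}|Z|$ meets $X\times Q$ in codimension at least $p$ for every face $Q$. It is *admissible* if it is good for the identity. From now on, "good" includes admissible.

Admissible cycles form a complex with differential
$$\partial=\sum_i(-1)^i(\partial_i^0-\partial_i^\infty),$$
where $\partial_i^0,\partial_i^\infty$ are the restrictions to $t_i=0,\infty$. Let $z^p(Y,*)$ be its quotient by the degenerate cycles, which are sums of pull-backs along coordinate projections $\square^n\to\square^{n-1}$. The homology of $z^p(Y,*)$ is $CH^p(Y,*)$. The subcomplex of cycles killed by all $\partial_i^\infty$, which is used in [BG], maps isomorphically onto this quotient.

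For a finite set $\mathcal F$ of morphisms from varieties to $Y$, let $z_{\mathcal F}(Y)\subset z(Y)=\bigoplus_p z^p(Y,*)$ be the subcomplex generated by cycles good for every $f\in\mathcal F$.

**Moving lemma** (Bloch, Levine; see [KL, Theorem 1.10]). *The inclusion $z_{\mathcal F}(Y)\subset z(Y)$ is a quasi-isomorphism.*

The reference states this for the cycles meeting each $C\times Q$ in codimension at least $p-e(C)$, for finitely many locally closed $C\subset Y$ and integers $e(C)\geq0$. To obtain our version, stratify $Y$ so that each $f:X\to Y$ in $\mathcal F$ has constant fibre dimension over each stratum. For a stratum $C$, let $e(C)$ be the least value of $\dim X-\dim f^{-1}C$, ignoring empty preimages.

If $Z$ is good for $f$, there is a cycle $f^*Z$ supported on $f^{-1}|Z|$. Both $f^*$ and $f_*$ commute with $\partial$. For $Z$ on the $n$-cube,
$$\partial(Z\times W)=\partial Z\times W+(-1)^nZ\times\partial W.$$
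We use three standard rules for proper intersections [Fu, Chapters 6 and 8].

* **(C1)** If $Z$ is good for $\{f,fu\}$, then $f^*Z$ is good for $u$, and $u^*f^*Z=(fu)^*Z$.
* **(C2)** If $Z$ is good for $f$ and $W$ for $f'$, then $Z\times W$ is good for $f\times f'$, and $(f\times f')^*(Z\times W)=f^*Z\times f'^*W$.
* **(C3)** Let $f:X\to Y$ and $u:Y'\to Y$ be morphisms such that $X'=X\times_YY'$ is smooth of dimension $\dim X+\dim Y'-\dim Y$. Let $f':X'\to Y'$ and $u':X'\to X$ be the projections. If $Z$ is good for $f'$, then $u_*Z$ is good for $f$, and $f^*u_*Z=u'_*f'^*Z$.

The product on higher Chow groups is the external product followed by pull-back along the diagonal.

### 2.3. The regulator

Put
$$\lambda(t)=-\frac12\Big((\varepsilon+1)\frac{dt}{t}+(\varepsilon-1)\frac{d\bar t}{\bar t}+d\varepsilon\,\log|t|^2\Big),\qquad \Lambda_n=\lambda(t_1)\cdots\lambda(t_n).$$
The form $\lambda$ is closed on $\mathbb C^*$. It satisfies $\lambda(tt')=\lambda(t)+\lambda(t')$, and $\lambda^2=0$ because its degree is odd. As a current on $\mathbb P^1$ it satisfies $d\lambda=\delta_\infty-\delta_0$.

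For an admissible cycle $Z$ of codimension $p$ on $X\times\square^n$, the cubical Goncharov regulator $\mathcal P Z\in D^{2p-n}(X,p)$ is defined on test forms by
$$\mathcal PZ(\varphi)=\int_Z\Lambda_n\,\varphi .$$

**Lemma 1.** *The integral converges absolutely, and $d\mathcal PZ=\mathcal P\partial Z$.*

*Proof.* We may work over $\mathbb C$ with $Z$ irreducible. Let $\bar Z$ be its closure in $X\times(\mathbb P^1)^n$. Choose a resolution $\nu:\tilde Z\to\bar Z$ on which the zeros and poles of the $t_i$ form a simple normal crossings divisor.

Locally each $t_i$ is a unit times a monomial in coordinates $w_j$. Since $\lambda(w_j)^2=0$, the form $\Lambda_n$ is locally a sum of closed smooth forms times products $\lambda(w_{j_1})\cdots\lambda(w_{j_s})$ in *distinct* coordinates. Hence it is integrable. By the one-variable formula, its differential as a current is $-\sum_G\delta_G\,\rho_G$, summed over the components $G$ of the divisor. Here, if $G=\{w=0\}$ and $t_i=w^{v_i}u_i$ with $v_i=\operatorname{ord}_Gt_i$, then
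$$\rho_G=\sum_i(-1)^{i-1}v_i\prod_{j\ne i}\lambda(u_j)\big|_G .$$

Let $C=\nu(G)$ have codimension $c$ in $\bar Z$. If some $t_j$ is identically $1$ on $C$, then $v_j=0$ and $\lambda(u_j)|_G=0$, so $\rho_G=0$. Otherwise $C$ meets $Z$, and by admissibility at most $c$ of the $v_i$ are nonzero. In each nonzero term of $\rho_G$, all but at most $c-1$ factors therefore come from $C$.

The general fibre of $G\to C$ has real dimension $2c-2$. If $c>1$, this exceeds $c-1$, so $\rho_G$ integrates to zero along the fibres. If $c=1$, exactly one $v_i$ is nonzero, and
$$\sum_{\nu(G)=C}\operatorname{ord}_G(t_i)\deg(G/C)=\operatorname{ord}_C(t_i)$$
by [Fu, Proposition 1.4]. The total contribution is thus $\sum_i(-1)^i\mathcal P(\partial_i^0Z-\partial_i^\infty Z)$. ∎

By change of variables and Fubini's theorem, $\mathcal P$ commutes with direct images, smooth pull-backs and external products. It kills degenerate cycles, because $\int_{\mathbb P^1}\lambda=0$ for degree reasons. For a permutation $\sigma$ of the cube coordinates,
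$$\mathcal P(\sigma Z)=\operatorname{sgn}(\sigma)\,\mathcal PZ.\tag{1}$$

### 2.4. The groups

An *arithmetic cycle* is a pair $(Z,g)\in z^p(X,n)\oplus D^{2p-n-1}(X,p)$ such that $\partial Z=0$ and $\omega_g:=\mathcal PZ+dg$ is smooth. The group $\widehat{CH}{}^p(X,n)$ is the quotient of the group of arithmetic cycles by the relations
$$(\partial U,-\mathcal PU)\qquad\text{and}\qquad(0,dv).$$
Set $\zeta[Z,g]=[Z]$ and $\omega[Z,g]=\omega_g$. The direct image $f_*[Z,g]=[f_*Z,f_*g]$ is defined when $f$ is smooth or $\omega_g=0$.

## 3. Pull-backs

Let $\mathcal F$ be a finite set of morphisms to $Y$. Consider the complex
$$\mathcal C_{\mathcal F}(Y)=\bigoplus_S A(S)\otimes z_{\mathcal F}(S\times Y),\qquad d(\eta\otimes Z)=d\eta\otimes Z+(-1)^{|\eta|}\eta\otimes\partial Z .$$
Here $S$ runs over all varieties, and the cycles are required to be good for $1_S\times f$, $f\in\mathcal F$. Pull-backs and direct images in the variable $Y$ act on $Z$, leaving $S$ and $\eta$ unchanged.

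Applying the correspondence $Z$ to the form $\eta$ gives a current
$$\Phi(\eta\otimes Z)=\mathrm{pr}_{Y*}\big(\mathrm{pr}_S^*\eta\cdot\mathcal PZ\big)\in D(Y).$$
By §2.3, $\Phi$ is a chain map that commutes with direct images and smooth pull-backs. For $Z$ on the $n$-cube it satisfies
$$\Phi(\eta\otimes Z)\boxtimes\Phi(\eta'\otimes W)=(-1)^{n|\eta'|}\,\Phi\big((\eta\boxtimes\eta')\otimes(Z\times W)\big).\tag{2}$$

The image of $\Phi$ is a bigraded subcomplex $D_{\mathcal F}(Y)\subset D(Y)$. We call its elements *good for $\mathcal F$*. It contains $\mathcal PZ=\Phi(1\otimes Z)$ for $Z\in z_{\mathcal F}(Y)$. It also contains every smooth form $\eta=\Phi(\eta\otimes\Delta_Y)$, since the diagonal is good for every $1_Y\times f$ and pulls back to the graph of $f$.

**Proposition 2.**

*(i) For $f\in\mathcal F$ and $c\in\mathcal C_{\mathcal F}(Y)$, the current $\Phi(f^*c)$ depends only on the current $\Phi(c)$.*

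*(ii) The inclusions $A(Y)\subset D_{\mathcal F}(Y)\subset D(Y)$ are quasi-isomorphisms.*

*Proof.* We may assume that $\mathcal F$ contains the identity.

**Step 1: a smooth kernel.** Let $r=\dim Y$. Let $M$ be the blow-up of $Y\times Y\times\mathbb P^1$ along $\Delta_Y\times\{\infty\}$, with projections $a,b:M\to Y$ and $t:M\to\mathbb P^1$. By [Fu, §5.1],
$$\operatorname{div}t=M_0-B-E,$$
where $M_0=Y\times Y$, $B$ is the blow-up of $Y\times Y$ along the diagonal, and $E$ is the exceptional divisor. The map $a$ is smooth on each of $M,M_0,B,E$. On $E$ we have $a=b$, and this map is a $\mathbb P^r$-bundle. The strict transform $\Gamma$ of $\Delta_Y\times\mathbb P^1$ has codimension $r$, misses $B$, and meets $E$ transversally in a section of this bundle.

There is a closed form $\Omega\in A^{2r}(M,r)$ with
$$\Omega|_B=0,\qquad a_*(\Omega|_E)=1.\tag{3}$$
To construct it, represent the class of $\Gamma$ by a closed $(r,r)$-form. Its restriction to $B$ is exact, so it equals $dd^c\theta$ by the $dd^c$-lemma. Extend $\theta$ smoothly to $M$ and subtract $dd^c\theta$. Then average under the commuting involutions $\Omega\mapsto(-1)^r\bar\Omega$ and $\Omega\mapsto\overline{F_\infty^*\Omega}$, which fix the class of $\Gamma$. The second equation in (3) holds because $\Gamma$ has intersection number $1$ with each fibre of $E\to Y$.

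Over $t\ne\infty$, the space $M$ is $Y\times Y\times\mathbb A^1$. There we define, for any $T\in D(Y)$,
$$\mathcal RT=(a,t)_*(\Omega\cdot b^*T).$$
Since the kernel $\Omega$ is smooth, $\mathcal RT$ is a smooth form on $Y\times\mathbb A^1$. Restriction to $t=0$ gives a chain map $R:D(Y)\to A(Y)$.

**Step 2: a homotopy.** Let $f:X\to Y$ belong to $\mathcal F$. For $N=M,M_0,B,E$, put $N^f=X\times_{Y,a}N$. We keep the letters $a,b,t,\Omega$ for the induced objects on $M^f$, so that $a$ now maps to $X$. Let
$$\mu_f=(t,b):M^f\to\mathbb P^1\times Y,\qquad j_f:M^f\hookrightarrow M\times X.$$
Let $L\subset\mathbb P^1\times\square$ be the diagonal. It is admissible, and $\partial L=[\infty]-[0]$.

Let $Z$ be a cycle of codimension $p$ on $S\times Y\times\square^n$ that is good for $f$. We claim that $L\times Z$ is good for $\mu_f$.

* The complement of $E^f$ is open in $X\times Y\times\mathbb P^1$, and $\mu_f$ is a projection there. So admissibility suffices on this open set.
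* On $E^f$ we have $\mu_f=(\infty,fa)$ with $a$ smooth. So the part of $\mu_f^{-1}|L\times Z|$ over $E^f$ lies in the face $t_1=\infty$. For each face $Q$ of $\square^n$, it meets $S\times E^f\times\{\infty\}\times Q$ in codimension at least $p$. As $E^f$ is a divisor, this gives the required codimension $p+1$.

This proves the claim. Put $HZ=j_{\mathrm{id}*}\mu_{\mathrm{id}}^*(L\times Z)$, a cycle on $(S\times M)\times Y\times\square^{n+1}$. By (C1) and (C3), $HZ$ is good for $f$, and
$$f^*HZ=j_{f*}\mu_f^*(L\times Z).$$
We therefore obtain an operator on $\mathcal C_{\mathcal F}(Y)$:
$$K(\eta\otimes Z)=(-1)^{|\eta|}(\eta\boxtimes\Omega)\otimes HZ .$$

**Step 3: its boundary.** Let $c=\eta\otimes Z$ and $T=\Phi(c)$. Since $\Omega$ is closed of even degree,
$$f^*(dK+Kd)c=(\eta\boxtimes\Omega)\otimes j_{f*}\mu_f^*\big(([\infty]-[0])\times Z\big).$$
The cycle $\mu_f^*(([\infty]-[0])\times Z)$ is the proper intersection of $b^*Z$ with the divisor $E^f+B^f-M_0^f$. Hence
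$$\Phi\big(f^*(dK+Kd)c\big)=I_E+I_B-I_{M_0},\qquad I_N=a_*\Big(\Omega|_{N^f}\cdot\Phi\big((b|_{N^f})^*c\big)\Big).$$
We evaluate the three terms using (3) and the compatibility of $\Phi$ with smooth pull-backs.

* On $E^f$ we have $b=fa$, so $I_E=a_*\big(\Omega|_{E^f}\cdot a^*\Phi(f^*c)\big)=\Phi(f^*c)$.
* On $B^f$ the form $\Omega$ vanishes, so $I_B=0$.
* On $M_0^f=X\times Y$ the map $b$ is the projection, so $I_{M_0}=f^*RT$.

**Step 4: the homotopy depends only on the current.** The cycle $\mu_f^*(L\times Z)$ is admissible, so it has no component over $t=\infty$. Over $t\neq\infty$ it is simply $X\times L\times Z$. Thus, for a test form $\varphi$ on $X$,
$$\Phi(f^*Kc)(\varphi)=\int_{X\times\mathbb C\times Z}\lambda(t)\,\Omega\,\eta\,\Lambda_n\,\varphi .$$
The integral converges absolutely by Lemma 1. Integrating first over $Z$ gives
$$\Phi(f^*Kc)(\varphi)=\int_{X\times\mathbb C}\lambda(t)\,(f^*\mathcal RT)\,\varphi=:k_f(T)(\varphi).$$

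By linearity, Steps 3 and 4 apply to every $c\in\mathcal C_{\mathcal F}(Y)$, with $T=\Phi(c)$. Together they give
$$\Phi(f^*c)=f^*RT+d\,k_f(T)+k_f(dT).\tag{4}$$
The right side depends only on $T$, which proves (i).

For (ii), take $f=\mathrm{id}$ and $T$ closed. Then (4) reads $T=RT+d\Phi(Kc)$, with $RT$ smooth and $\Phi(Kc)\in D_{\mathcal F}(Y)$. So $H^*(A(Y))\to H^*(D_{\mathcal F}(Y))$ is surjective. Its composite with the map to $H^*(D(Y))$ is bijective, so both maps are bijective. ∎

For a good current $T=\Phi(c)$, we can now define $f^*T=\Phi(f^*c)$.

**Corollary 3.** *This pull-back is a chain map, and $f^*\mathcal PZ=\mathcal Pf^*Z$ for $Z$ good for $f$. It is the usual pull-back if $T$ is smooth or $f$ is smooth. Rules (C1)–(C3) hold for good currents, with $\boxtimes$ in place of $\times$.*

*Proof.* The first two sentences follow from the properties of $\Phi$ and the presentations of $\mathcal PZ$ and $\eta$ given before Proposition 2. For the rules, write each current as a sum of terms $\Phi(\eta\otimes Z)$ and apply the corresponding rule to $Z$. For (C2) use (2), and for (C3) use that $\Phi$ commutes with direct images. ∎

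We pass to arithmetic cycles. Put $k=2p-n$, and let $A^{\ge k}$ be the subcomplex of forms of degree at least $k$. By its definition, $\widehat{CH}{}^p(Y,n)$ is the cohomology in degree $k-1$ of the cone of
$$\mathcal P:z^p(Y,2p-*)\longrightarrow D^*(Y,p)/A^{\ge k}(Y,p).$$
By the moving lemma, Proposition 2(ii) and the five lemma, this cohomology is unchanged if we replace $z,D$ by $z_{\mathcal F},D_{\mathcal F}$. In other words, both the generators and the relations of $\widehat{CH}{}^p(Y,n)$ may be taken good for any given finite set $\mathcal F$.

Taking $\mathcal F=\{f\}$, Corollary 3 shows that
$$f^*[Z,g]=[f^*Z,f^*g]$$
is well defined and commutes with $\zeta$ and $\omega$. Choosing representatives good for $\{f,fu\}$ gives $(fu)^*=u^*f^*$. If $f$ is smooth, the displayed formula holds for every representative, since the usual pull-back preserves the relations.

In the situation of (C3), choosing a representative good for $f'$ gives
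$$f^*u_*\gamma=u'_*f'^*\gamma\qquad\text{if $u$ is smooth or }\omega(\gamma)=0.\tag{5}$$

## 4. The external product

For arithmetic cycles $(Z,g)$ on $X$ and $(W,h)$ on $Y$, of cubical degrees $n$ and $m$, put
$$(Z,g)\times(W,h)=\big(Z\times W,\ g\boxtimes\omega_h+(-1)^n\,\mathcal PZ\boxtimes h\big).\tag{6}$$
The differential of this current is $\omega_g\boxtimes\omega_h-\mathcal P(Z\times W)$. So (6) is an arithmetic cycle with form $\omega_g\boxtimes\omega_h$.

The product is bilinear. An exact current in either factor gives an exact current, and
$$(\partial U,-\mathcal PU)\times(W,h)=\big(\partial(U\times W),\,-\mathcal P(U\times W)+(-1)^nd(\mathcal PU\boxtimes h)\big),$$
$$(Z,g)\times(\partial U,-\mathcal PU)=(-1)^n\big(\partial(Z\times U),\,-\mathcal P(Z\times U)\big).$$
Hence it descends to $\widehat{CH}$.

It is associative. With a third factor $(V,l)$, both bracketings give the cycle $Z\times W\times V$ and the current
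$$g\boxtimes\omega_h\boxtimes\omega_l+(-1)^n\,\mathcal PZ\boxtimes h\boxtimes\omega_l+(-1)^{n+m}\,\mathcal PZ\boxtimes\mathcal PW\boxtimes l .$$

Applying (C2) to good representatives gives
$$(f\times f')^*(\alpha\times\beta)=f^*\alpha\times f'^*\beta.\tag{7}$$
Whenever $f_*\beta$ is defined, (6) also gives
$$(1\times f)_*(\alpha\times\beta)=\alpha\times f_*\beta.\tag{8}$$

For commutativity we must permute cube coordinates. Call an admissible cycle *spherical* if every $\partial_i^0$ and every $\partial_i^\infty$ kills it.

**Lemma 4.**

*(i) Every higher Chow class has a spherical representative.*

*(ii) If $C$ is spherical and $\sigma$ permutes the cube coordinates, then $C-\operatorname{sgn}(\sigma)\,\sigma C=\partial U$ for some admissible $U$ with $\mathcal PU=0$.*

*Proof.* Identify $\square$ with $\mathbb A^1$ by $x=1/(1-t)$, so that $t=0,\infty$ become $x=1,0$. Let $\kappa_j:\square^{n+1}\to\square^n$ replace $x_j,x_{j+1}$ by their product. It maps each face flatly onto a face, so $\kappa_j^*$ preserves admissibility.

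(i) Start with a representative $Z$ killed by all $\partial_i^\infty$. This property is preserved by $\kappa_j^*$ and by $\partial_i:=\partial_i^0$. Directly from the definition,
$$\partial_i\kappa_j^*=\begin{cases}\kappa_{j-1}^*\partial_i,&i<j,\\ \mathrm{id},&i=j,\ j+1,\\ \kappa_j^*\partial_{i-1},&i>j+1.\end{cases}$$
Suppose that $2\le j\le n$ and $\partial_iZ=0$ for all $i>j$. Since $\partial Z=0$, these identities give
$$\partial\kappa_j^*Z=(-1)^{j+1}\kappa_{j-1}^*\partial_jZ.$$
So $Z-\kappa_{j-1}^*\partial_jZ$ is homologous to $Z$, and it is killed by $\partial_i$ for all $i\ge j$. Descending from $j=n$, we kill all faces but $\partial_1$. Finally $\partial_1Z=-\partial Z=0$.

(ii) Permutations preserve spherical cycles, so it suffices to treat $\sigma=(j,j+1)$. Let $U$ be the pull-back of $C$ under
$$(x_1,\dots,x_{n+1})\longmapsto(x_1,\dots,x_{j-1},\ x_jx_{j+2},\ x_{j+1},\ x_{j+3},\dots,x_{n+1}).$$
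The faces $x_j=1$ and $x_{j+2}=1$ of $U$ are $\sigma C$ and $C$. The other faces of codimension one are pulled back from faces of $C$, so they vanish. Thus $\partial U=(-1)^j(C+\sigma C)$. The cycle $U$ is invariant under exchanging $x_j$ and $x_{j+2}$, so (1) gives $\mathcal PU=-\mathcal PU$. Hence $\mathcal PU=0$. ∎

Let $s:X\times Y\to Y\times X$ be the exchange of factors. We claim that
$$\alpha\times\beta=(-1)^{nm}s^*(\beta\times\alpha).\tag{9}$$
By Lemma 4(i), after adding relations we may write $\alpha=[Z,g]$ and $\beta=[W,h]$ with $Z,W$ spherical. Then $Z\times W$ is spherical, and $s^*(W\times Z)$ is obtained from it by a permutation of sign $(-1)^{nm}$. By Lemma 4(ii), the cycles on the two sides of (9) differ by $\partial U$ with $\mathcal PU=0$. The currents differ by
$$\big(g\boxtimes\omega_h+(-1)^n\mathcal PZ\boxtimes h\big)-\big(g\boxtimes\mathcal PW+(-1)^n\omega_g\boxtimes h\big)=(-1)^{n-1}d(g\boxtimes h).$$
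This proves (9).

## 5. Proof of the theorem

Property 1 was proved in §3. Let $\Delta_X:X\to X\times X$ be the diagonal, and define
$$\alpha\cdot\beta=\Delta_X^*(\alpha\times\beta).$$

*Property 2.* By (7) and functoriality, both $(\alpha\cdot\beta)\cdot\gamma$ and $\alpha\cdot(\beta\cdot\gamma)$ are the pull-back of $\alpha\times\beta\times\gamma$ along the diagonal $X\to X^3$. Graded commutativity follows from (9), since $s\Delta_X=\Delta_X$. The class $[X,0]$ is a unit, since $\alpha\times[X,0]=\mathrm{pr}_1^*\alpha$ by (6).

*Property 3.* The maps $\zeta$ and $\omega$ commute with external products and pull-backs, so they are multiplicative. The map $f^*$ is multiplicative by (7), since $\Delta_Yf=(f\times f)\Delta_X$.

*Property 4.* The fibre product of $\Delta_Y:Y\to Y\times Y$ and $1\times f:Y\times X\to Y\times Y$ is $X$, with projections $f:X\to Y$ and $(f,1):X\to Y\times X$. It satisfies the hypothesis of (C3). Moreover, either $1\times f$ is smooth or $\omega(\alpha\times\beta)=0$. Using (7), (5) and (8) in turn,
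$$f_*(f^*\alpha\cdot\beta)=f_*(f,1)^*(\alpha\times\beta)=\Delta_Y^*(1\times f)_*(\alpha\times\beta)=\alpha\cdot f_*\beta .\qquad∎$$

## 6. Agreement with the operations of Burgos Gil and Goswami

This section concerns the construction in [BG], and so it quotes that paper. Nothing above depends on it.

First we record a formula for our pull-back. Let $(Z,g)$ be an arithmetic cycle with $Z$ good for $f$, and with no further condition on $g$. Then
$$f^*[Z,g]=\big[f^*Z,\ f^*Rg+k_f(dg)\big].\tag{10}$$
Indeed, $dg=\omega_g-\mathcal PZ$ is good for $f$. By Proposition 2(ii), $g$ differs from a good current by an exact one. Apply (4) to that good current, and use that $R$ is a chain map.

In [BG], the class of $g$ modulo exact currents is represented as $[\mathfrak g]=\sum_k\mathrm{pr}_{Y*}(g_k\Lambda_k)$, where $\mathfrak g=(g_n,\dots,g_0)$ is a basic Green form. The pull-back is defined to be $[f^*\mathfrak g]$, and products are defined by multiplying integrands. We may assume that $g=[\mathfrak g]$.

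Apply their Leibniz rule [BG, Lemma 4.22 and the proof of Theorem 6.22] on $M^f$ to $\lambda(t)$ and $b^*\mathfrak g$. The required intersections are proper by Step 2. The rule gives
$$d\big(\lambda(t)[b^*\mathfrak g]\big)=\big(\delta_{E^f}+\delta_{B^f}-\delta_{M_0^f}\big)[b^*\mathfrak g]-\lambda(t)\big(b^*\omega_g-\mathcal P(b^*Z)\big).$$
Multiply by $\Omega$ and push forward to $X$. The left side is exact. As in Steps 3 and 4, the right side becomes
$$[f^*\mathfrak g]-f^*Rg-k_f(dg).$$
By (10), the two pull-backs agree.

Finally, by Fubini's theorem, their product of $\mathrm{pr}_1^*\alpha$ and $\mathrm{pr}_2^*\beta$ on $X\times X$ [BG, Definition 6.21] is given by (6). Their product commutes with $\Delta_X^*$ [BG, Proposition 6.23]. Hence their product of $\alpha$ and $\beta$ is $\Delta_X^*(\alpha\times\beta)$, which is ours.

## References

[BF] J. I. Burgos Gil and E. Feliu, *Higher arithmetic Chow groups*, Comment. Math. Helv. 87 (2012); arXiv:0907.5169.

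[BFT] J. I. Burgos Gil, E. Feliu and Y. Takeda, *On Goncharov's regulator and higher arithmetic Chow groups*, Int. Math. Res. Not. (2011); arXiv:0909.5296.

[BG] J. I. Burgos Gil and S. Goswami, *Higher arithmetic intersection theory*, Adv. Math. 346 (2019); arXiv:1712.10150. Numbering refers to the arXiv version.

[BGP] J. I. Burgos Gil, S. Goswami and G. Pearlstein, *Height pairing on higher cycles and mixed Hodge structures*, arXiv:2007.06036.

[BGS] J.-B. Bost, H. Gillet and C. Soulé, *Heights of projective varieties and positive Green forms*, J. Amer. Math. Soc. 7 (1994).

[DHL] P. F. dos Santos, R. M. Hardt and P. Lima-Filho, *Regulator maps for higher Chow groups via current transforms*, arXiv:1903.11541.

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[Go] A. B. Goncharov, *Polylogarithms, regulators, and Arakelov motivic complexes*, J. Amer. Math. Soc. 18 (2005).

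[GS] H. Gillet and C. Soulé, *Arithmetic intersection theory*, Publ. Math. IHÉS 72 (1990), 93–174.

[Hu] J. Hu, *Specialization of Green forms and arithmetic intersection theory*, preprint. See also the account in B. Howard, arXiv:2206.11125, §2.

[KL] A. Krishna and M. Levine, *Additive higher Chow groups of schemes*, J. Reine Angew. Math. 619 (2008); arXiv:math/0702138.

[Le] M. Levine, *Bloch's higher Chow groups revisited*, Astérisque 226 (1994).

[SK] H. Samuelsson Kalm, *A pullback operation on a class of currents*, arXiv:2004.08165.
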